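\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{definitionx}{Definition}
\renewcommand{\thedefinitionx}{\Alph{definitionx}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conv}{\operatorname{conv}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

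\title{Critical densities for sampling a wave function at many times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the critical density for Fourier uniqueness when a Schr\"odinger evolution is sampled at more than two times. For any finite set of times, uniqueness in the Schwartz class is governed by one number, which compares the number of samples with the area of convex bodies in phase space. The case of two times is the theorem of Kulikov, Nazarov, and Sodin at the square-root scale. For arbitrary separated sets in space-time we prove a density theorem of Beurling type: under Gaussian decay of rate $A$, the critical density is $1-A^2$. We also find the sharp thresholds in the Hardy classes for finitely many times. As an application we treat the discrete Pauli problem for any number of times, and obtain a sharp density at which phaseless samples determine every finite Hermite expansion among all Schwartz functions.
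\end{abstract}
\maketitle

\section{Introduction}
An experiment has access to a wave function $f$ only at certain places and certain times, and one would like to know how many observations identify $f$. When the observations are $|f|$ and $|\hat f|$, this is Pauli's problem~\cite{Pauli}. Its sampled version was introduced by Ramos and Sousa~\cite{RS} and sharpened by Lysen~\cite{LysenPauli}. Their results rest on the linear theory of Fourier uniqueness, which began with the interpolation formula of Radchenko and Viazovska~\cite{RV}. In these works the function is observed at exactly two times. Here we remove that restriction.

Our Fourier transform is $\hat f(\xi):=\int f(x)e^{-2\pi ix\xi}\,dx$.
\begin{definitionx}[Quadratures]
Let $\cN:=\pi x^2-\frac1{4\pi}\partial_x^2-\frac12$, so that the Hermite functions satisfy $\cN\psi_n=n\psi_n$. The \emph{quadrature}, or fractional Fourier transform, of $f$ at the angle $\theta$ is $f_\theta:=e^{-i\theta\cN}f$.
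\end{definitionx}
Thus $f_{\pi/2}=\hat f$ and $f_{\theta+\pi}(x)=f_\theta(-x)$. The angle is the time of the harmonic oscillator. Up to a dilation and a chirp, $f_\theta$ is also the free Schr\"odinger evolution at a time proportional to $\tan\theta$. It helps to attach the sample $f_\theta(x)$ to the line $\{z\in\R^2:z\cdot e_\theta=x\}$ in phase space, where $e_\theta:=(\cos\theta,\sin\theta)$.

\begin{definitionx}[Densities]
A subset $X$ of $\R$ or $\C$ is \emph{separated} if its points are at mutual distances bounded below. Its Beurling densities $D^-(X)$ and $D^+(X)$ are the limits, as $r\to\infty$, of the infimum and the supremum of $\#(X\cap B)/|B|$ over balls $B$ of radius $r$. We call $\Lambda\subset\R$ \emph{$2$-separated} if $\Gamma(\Lambda):=\{\lambda|\lambda|:\lambda\in\Lambda\}$ is separated, and we put $D_2^\pm(\Lambda):=D^\pm(\Gamma(\Lambda))$.
\end{definitionx}
For example, $\{\pm\sqrt{n/D}:n\geq0\}$ has $D_2^\pm=D$. We write $\cS$ for the Schwartz space and $\cH^s$ for the space with norm $\|f\|_{\cH^s}^2:=\int(1+x^2)^s(|f|^2+|\hat f|^2)\,dx$. The Hardy class $E(a,b)$ consists of the $f$ with $f(x)=O(e^{-\pi ax^2})$ and $\hat f(\xi)=O(e^{-\pi b\xi^2})$, and $\cG:=\bigcup_{a>0}E(a,a)$.

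The basic result for two times is the following, which we quote at the square-root scale.
\begin{theoremx}[Kulikov--Nazarov--Sodin~\cite{KNS}]\label{thm:kns}
Let $\Lambda=(\lambda_n)$ and $M=(\mu_n)$ be increasing sequences, unbounded in both directions. Consider the quantities $|\lambda_n|(\lambda_{n+1}-\lambda_n)$ and $|\mu_n|(\mu_{n+1}-\mu_n)$ as $n\to\pm\infty$.
\begin{enumerate}
\item[(i)] If their upper limits are at most $\alpha$ and $\beta$, with $\alpha\beta<\frac14$, then $f\in\cH^1$ and $f|_\Lambda=\hat f|_M=0$ imply $f=0$.
\item[(ii)] If their lower limits are at least $\alpha$ and $\beta$, with $\alpha\beta>\frac14$, then some non-zero $f\in\cS$ satisfies $f|_\Lambda=\hat f|_M=0$.
\end{enumerate}
\end{theoremx}
A gap constant $\alpha$ corresponds to the density $1/(2\alpha)$. Gaussian decay lowers the threshold, and it also makes phaseless results possible.
\begin{theoremx}[Theorem 4 and Corollary 1 in~\cite{LysenPauli}]\label{thm:lysen}\leavevmode
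\begin{enumerate}
\item[(i)] Let $ab<1$, and let $\Lambda,M$ be $2$-separated, with counting functions $D_\Lambda r^2+O(1)$ and $D_Mr^2+O(1)$ on each half-line. If $D_\Lambda^2>a(\frac1b-a)$ and $D_M^2>b(\frac1a-b)$, then $(\Lambda,M)$ is a uniqueness pair for $E(a,b)$. If both inequalities are reversed, it is not.
\item[(ii)] Let $\mathfrak c_1(A):=2/A$ for $0<A<1/\sqrt2$ and $\mathfrak c_1(A):=4\sqrt{1-A^2}$ for $1/\sqrt2\le A<1$. Suppose that both upper limits in Theorem~\ref{thm:kns} are less than $1/\max\{\mathfrak c_1(A),2\}$. If $f\in\cH^1$ and $g\in E(A,A)$ satisfy $|f|=|g|$ on $\Lambda$ and $|\hat f|=|\hat g|$ on $M$, then $|f|\equiv|g|$ and $|\hat f|\equiv|\hat g|$.
\end{enumerate}
\end{theoremx}
Uniqueness from zeros has been extended to equations with potentials and nonlinearities~\cite{KR,JPR}, again at two times. Gon\c calves and Ramos~\cite{GR} treated points on two or three lines in space-time by reduction to Fourier uniqueness pairs. The Pauli problem has been studied for many times when the moduli are known everywhere: Jaming~\cite{Jaming} proved uniqueness in special classes, and Fang and Hou~\cite{FH} showed that finitely many times never suffice in $L^2$. We know of no sharp result in which sparse samples taken at three or more times work together.
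\begin{question}\label{q}
How dense must a discrete set of samples be in order to determine $f$, if it is spread over any finite number of times, or scattered arbitrarily through space-time?
\end{question}
We answer both parts of this question, and then return to the phaseless problem.

\section{Main results}
Fix $N\geq2$ and angles $0\le\theta_1<\dots<\theta_N<\pi$. Put $\theta_{N+1}:=\theta_1+\pi$, $\delta_j:=\theta_{j+1}-\theta_j$, $\delta_0:=\delta_N$, and $\theta_{jk}:=\theta_k-\theta_j$. Throughout, $\Lambda_1,\dots,\Lambda_N$ are $2$-separated sets. We say that $f$ \emph{vanishes on} $(\Lambda_j)$ if $f_{\theta_j}|_{\Lambda_j}=0$ for every $j$.

Let $K\subset\R^2$ be a convex body, symmetric about the origin, with support function $p_K(\theta):=\max_{z\in K}z\cdot e_\theta$. If $\Lambda_j$ has density $D_j>0$, then about $2R^2\sum_jD_jp_K(\theta_j)^2$ sampling lines meet $RK$. The functions concentrated in $RK$ form a space of dimension about $R^2|K|$. This suggests the quantity
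\begin{equation}\label{eq:kappa}
\kappa=\kappa(D_1,\dots,D_N):=\inf_K\frac{2\sum_jD_j\,p_K(\theta_j)^2}{|K|}.
\end{equation}
For two times, a count of this kind is a necessary condition for an interpolation formula~\cite{Kulikov}. Our first theorem shows that the count decides uniqueness for every configuration of times.

\begin{theorem}\label{thm:finite}
Let $D_1,\dots,D_N>0$ and let $\kappa$ be given by~\eqref{eq:kappa}.
\begin{enumerate}
\item[(i)] If $\kappa>1$ and $D_2^-(\Lambda_j)\geq D_j$ for all $j$, then no non-zero $f\in\cS$ vanishes on $(\Lambda_j)$. Moreover, for all sufficiently large $s$ and all $f\in\cH^s$,
\begin{equation}\label{eq:stable}
\|f\|_{\cH^s}^2\le C_s\sum_{j=1}^N\sum_{\lambda\in\Lambda_j}(1+|\lambda|)^{2s-1}|f_{\theta_j}(\lambda)|^2.
\end{equation}
\item[(ii)] If $\kappa<1$ and $D_2^+(\Lambda_j)\le D_j$ for all $j$, then an infinite-dimensional subspace of $\cG$ vanishes on $(\Lambda_j)$.
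\item[(iii)] If $\kappa=1$ and $D_2^-(\Lambda_j)\geq D_j$ for all $j$, then no non-zero $f\in\cG$ vanishes on $(\Lambda_j)$.
\end{enumerate}
\end{theorem}
The number $1/\kappa$ is the largest eigenvalue of an explicit $N\times N$ matrix (Lemma~\ref{lem:polygon}). For $N=2$ one finds $\kappa=\sqrt{D_1D_2}\sin\delta_1$, in agreement with Theorem~\ref{thm:kns}. For the angles $0,\frac\pi3,\frac{2\pi}3$, the condition $\kappa>1$ reads
\[
\sum_{j=1}^3\frac1{2+\sqrt3D_j}<1.
\]
For $N$ equally spaced angles with a common density $D$, it reads $D>\tan\frac\pi{2N}$. In particular, the samples can determine $f$ although those from any two times are far below the threshold of Theorem~\ref{thm:kns}.

We next drop all structure from the sampling set, so that no two samples need be taken at the same time. We use $(x,\theta)$ as polar coordinates, and say that $f$ \emph{vanishes on} $Z\subset\C\setminus\{0\}$ if $f_\theta(x)=0$ whenever $x>0$ and $xe^{i\theta}\in Z$. Let
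\[
E_\circ(A):=\Big\{f\in\cS:\sup_{\theta,x}|f_\theta(x)|e^{\pi Ax^2}<\infty\Big\}.
\]
The union of these classes over $A>0$ is $\cG$ (Lemma~\ref{lem:diagram}).

\begin{theorem}\label{thm:scattered}
Let $0<A<1$, and let $Z\subset\C\setminus\{0\}$ be any separated set.
\begin{enumerate}
\item[(i)] If $D^-(Z)>1-A^2$, then no non-zero $f\in E_\circ(A)$ vanishes on $Z$.
\item[(ii)] If $D^+(Z)<1-A^2$, then an infinite-dimensional subspace of $E_\circ(A)$ vanishes on $Z$.
\end{enumerate}
Consequently, $Z$ is a uniqueness set for $\cG$ if $D^-(Z)\geq1$, and it is not one if $D^+(Z)<1$.
\end{theorem}
The threshold for $\cG$ is again one sample per unit area of phase space. For instance, the non-zero points of a lattice form a uniqueness set for $\cG$ exactly when its covolume is at most $1$.

For finitely many times, the effect of Gaussian decay is described by a polygon in the upper half-plane $\mathbb H$. For $\ba=(a_1,\dots,a_N)$ with $a_j>0$, let $E(\ba)$ be the class of $f\in\cS$ with $f_{\theta_j}(x)=O(e^{-\pi a_jx^2})$ for all $j$. Put
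\[
P_j(\ba):=\{\tau\in\mathbb H:\Im\tau\geq a_k|\cos\theta_{jk}+\tau\sin\theta_{jk}|^2\text{ for all }k\}.
\]
This is the intersection of the half-plane $\Im\tau\geq a_j$ with $N-1$ discs. We denote its bottom edge and half the length of that edge by
\[
\Sigma_j(\ba):=\{t\in\R:t+ia_j\in P_j(\ba)\},\qquad\mathfrak d_j(\ba):=\tfrac12|\Sigma_j(\ba)|.
\]
Inequalities between vectors are meant coordinatewise, and $\one:=(1,\dots,1)$.

\begin{theorem}\label{thm:hardy}\leavevmode
\begin{enumerate}
\item[(i)] If a non-zero $f\in E(\ba)$ vanishes on $(\Lambda_j)$, then there is a $\bb\geq\ba$ with $D_2^-(\Lambda_j)\le\mathfrak d_j(\bb)$ for all $j$.
\item[(ii)] If there is a $\bb\geq\ba$ with $D_2^+(\Lambda_j)<\mathfrak d_j(\bb)$ for all $j$, then an infinite-dimensional subspace of $E(\ba)$ vanishes on $(\Lambda_j)$.
\end{enumerate}
\end{theorem}
For the angles $0,\frac\pi2$ we have $\mathfrak d_1(a,b)^2=a(\frac1b-a)$. So Theorem~\ref{thm:hardy} extends Theorem~\ref{thm:lysen}(i), and it also covers the case in which only one of the two inequalities there holds.

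\begin{corollary}\label{cor:equal}
Let $\theta_j=(j-1)\pi/N$ and $0<A<1$, and put
\[
d_N(A):=\sqrt{\cot^2\tfrac\pi N+1-A^2}-\cot\tfrac\pi N.
\]
Then $(\Lambda_j)$ is a uniqueness family for $E(A\one)$ if $D_2^-(\Lambda_j)>d_N(A)$ for all $j$, and it is not one if $D_2^+(\Lambda_j)<d_N(A)$ for all $j$.
\end{corollary}
\begin{proof}
The edge $\Sigma_j(b\one)$ is defined by $(t+\cot\theta_{jk})^2\le\cot^2\theta_{jk}+1-b^2$ for $k\neq j$. It shrinks as $b$ grows, and it equals $[-d_N(A),d_N(A)]$ for $b=A$. If $\bb\geq A\one$ and $b_j$ is its smallest entry, then $\Sigma_j(\bb)\subset\Sigma_j(b_j\one)\subset\Sigma_j(A\one)$. Now apply Theorem~\ref{thm:hardy}.
\end{proof}
Note that $2Nd_N(A)\to\pi(1-A^2)$ as $N\to\infty$, which matches Theorem~\ref{thm:scattered}.

We turn to phaseless samples. We call $f,g$ a \emph{discrete Pauli pair} for $(\Lambda_j)$ if $|f_{\theta_j}|=|g_{\theta_j}|$ on $\Lambda_j$ for all $j$, and a \emph{Pauli pair} if these equalities hold on all of $\R$. The relevant constants are
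\[
\mathfrak t_j:=\tfrac12\big(\tan\tfrac{\delta_{j-1}}2+\tan\tfrac{\delta_j}2\big),\qquad\mathfrak w_j(A):=\max\{\Re(\tau-\tau'):\tau,\tau'\in P_j(A\one)\}.
\]
\begin{theorem}\label{thm:pauli}
Let $0<A<1$.
\begin{enumerate}
\item[(i)] Suppose that $D_2^-(\Lambda_j)>\max\{\mathfrak t_j,\mathfrak w_j(A)\}$ for all $j$. Then every discrete Pauli pair with $f\in\cS$ and $g\in E(A\one)$ is a Pauli pair.
\item[(ii)] If $D_2^+(\Lambda_j)<\mathfrak t_j$ for all $j$, then every $g\in\cS$ belongs to a discrete Pauli pair in $\cS$ that is not a Pauli pair. Also, for each $j$ there are $f,g\in E(A\one)$ such that $|f_{\theta_j}|$ and $|g_{\theta_j}|$ agree on a set of density $\mathfrak w_j(A)$, but not everywhere.
\end{enumerate}
\end{theorem}
For the angles $0,\frac\pi2$ we have $2\mathfrak t_j=2$ and $2\mathfrak w_j(A)=\mathfrak c_1(A)$, the constants of Theorem~\ref{thm:lysen}(ii). With more angles one can recover the state itself.

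\begin{corollary}\label{cor:state}
Suppose that $\delta_j\le\frac\pi2$ for all $j$ and that some $\theta_{jk}/\pi$ is irrational. Let $D_2^-(\Lambda_j)>\mathfrak t_j$ for all $j$. Then every finite linear combination $g$ of Hermite functions is determined among all Schwartz functions, up to a unimodular constant, by the numbers $|g_{\theta_j}(\lambda)|$, $\lambda\in\Lambda_j$. If instead $D_2^+(\Lambda_j)<\mathfrak t_j$ for all $j$, then no Schwartz function is so determined.
\end{corollary}

\begin{remark}
We do not decide the case $\kappa=1$ in $\cS$, which includes the nodes of~\cite{RV}. Theorem~\ref{thm:finite}(i) requires a large $s$, whereas $s=1$ suffices in Theorem~\ref{thm:kns}. We make no claim about scattered sets without Gaussian decay. Finally, $\mathfrak w_j(A)$ is shown to be optimal only for one angle at a time.
\end{remark}

The proofs are organized as follows. A function in $\cG$ is a superposition of Gaussians whose parameters lie near a convex set, its indicator diagram. A change of time moves the parameters by a M\"obius map, and real zeros force the diagram to have a horizontal edge. These two facts lead to Theorem~\ref{thm:hardy}. For Theorem~\ref{thm:finite} we cut phase space into sectors, one pair for each time, and show that the samples at a given time control the corresponding sectors. For Theorem~\ref{thm:scattered} we magnify the solution where it is largest relative to a Gaussian weight. In the limit the Schr\"odinger equation becomes the Cauchy--Riemann equation, and Jensen's formula counts the zeros.

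Several ingredients come from earlier work. The plan of first proving Gaussian decay and then using indicators, and the use of approximate cardinal functions, are from~\cite{KNS}; see also~\cite{RS,LysenHardy,LysenPauli}. The substitution $t=x^2$ goes back to Hardy~\cite{Hardy}, and superpositions of Gaussians were used for fractional Fourier transforms in~\cite{KOR}. Gaussian weights for the Schr\"odinger equation are central in~\cite{EKPV}. The method of weak limits is Beurling's~\cite{Beurling}, and our localization of Gabor systems is in the spirit of~\cite{GOR}.

\section{Indicator diagrams in the Hardy class}
\subsection{Classical tools}
For $F$ of exponential type in a sector we write $h_F(\phi):=\limsup_{r\to\infty}r^{-1}\log|F(re^{i\phi})|$. We use three classical theorems.

\begin{theoremx}[P\'olya; Lecture 9 in~\cite{Levin}]\label{thm:polya}
Let $F\not\equiv0$ be entire of exponential type. There is a compact convex set $\Delta_F\subset\C$ with $h_F(\phi)=\max_{\tau\in\Delta_F}\Re(i\pi\tau e^{i\phi})$ for all $\phi$. For each neighborhood $U$ of $\Delta_F$ there is a finite measure $\mu$, compactly supported in $U$, with $F(t)=\int e^{i\pi\tau t}\,d\mu(\tau)$.
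\end{theoremx}

\begin{theoremx}[V. Bernstein; Theorem XXXII in~\cite{Levinson}]\label{thm:bernstein}
Let $F$ be holomorphic and of exponential type in a sector around the positive axis, in which $h_F(\phi)\le\pi\ell|\sin\phi|$. If $(\gamma_n)$ is a separated increasing sequence of positive numbers with $n/\gamma_n\to D>\ell$, then $\limsup\gamma_n^{-1}\log|F(\gamma_n)|=h_F(0)$.
\end{theoremx}

\begin{theoremx}[Beurling~\cite{Beurling}, Kahane~\cite{Kahane}]\label{thm:kahane}
Let $\Gamma\subset\R$ be separated and let $I$ be a bounded interval with $|I|>D^+(\Gamma)$. Every $c\in\ell^2(\Gamma)$ is the restriction to $\Gamma$ of a function $F$ with spectrum in $I$ and $\|F\|_2\le C\|c\|_2$.
\end{theoremx}

We also need two standard formulas~\cite{Folland}. For $\theta\notin\pi\mathbb Z$,
\begin{equation}\label{eq:kernel}
f_\theta(x)=c_\theta\int f(y)\exp\Big(i\pi(x^2+y^2)\cot\theta-\frac{2\pi ixy}{\sin\theta}\Big)\,dy.
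\end{equation}
For $\tau\in\mathbb H$ and $m\in\{0,1\}$,
\begin{equation}\label{eq:gauss}
\big(x^me^{i\pi\tau x^2}\big)_\theta=c_m(\theta,\tau)\,x^me^{i\pi(r_\theta\tau)x^2},\qquad r_\theta\tau:=\frac{\tau\cos\theta-\sin\theta}{\tau\sin\theta+\cos\theta},
\end{equation}
with $c_m$ smooth. The maps $r_\theta$ form a group, and $\Im r_\theta\tau=\Im\tau/|\cos\theta+\tau\sin\theta|^2$. Therefore
\[
P_j(\ba)=\{\tau\in\mathbb H:\Im r_{\theta_{jk}}\tau\geq a_k\text{ for all }k\}.
\]

\subsection{The diagram under a change of time}
Call an entire function $f$ \emph{admissible} if $|f(z)|\le Ce^{C|z|^2}$ on $\C$ and $|f(x)|\le Ce^{-cx^2}$ on $\R$, for some $C,c>0$. Write $f(z)=F_0(z^2)+zF_1(z^2)$, where $F_0,F_1$ have exponential type, and let
\[
\Delta(f):=\conv(\Delta_{F_0}\cup\Delta_{F_1}),
\]
with $\Delta_0:=\emptyset$. Since $\max_\pm|f(\pm z)|$ is comparable to $|F_0(z^2)|+|z||F_1(z^2)|$, we have for $f\neq0$
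\begin{equation}\label{eq:support}
\max_{\tau\in\Delta(f)}\Re(i\pi\tau e^{i\phi})=\limsup_{r\to\infty}\frac1r\log\max_\pm|f(\pm\sqrt r\,e^{i\phi/2})|.
\end{equation}
Taking $\phi=0$, we see that the decay rate of $f$ is the height of the diagram:
\[
a(f):=-\limsup_{|x|\to\infty}\frac{\log|f(x)|}{\pi x^2}=\min_{\tau\in\Delta(f)}\Im\tau\in(0,\infty).
\]
In particular $\Delta(f)\subset\mathbb H$. By Theorem~\ref{thm:polya},
\begin{equation}\label{eq:rep}
f(z)=\int e^{i\pi\tau z^2}\,\big(d\mu_0(\tau)+z\,d\mu_1(\tau)\big),
\end{equation}
with finite measures compactly supported in any given neighborhood of $\Delta(f)$. Conversely, if \eqref{eq:rep} holds with measures on a compact set $X\subset\mathbb H$, then $f$ is admissible, and $\Delta(f)\subset\conv X$ by~\eqref{eq:support}.

\begin{lemma}\label{lem:diagram}\leavevmode
\begin{enumerate}
\item[(i)] If $f$ has Gaussian decay at two angles that are distinct modulo $\pi$, then $f$ is admissible. If $f$ is admissible, then so is every $f_\theta$, and $f_\theta(x)$ and all its derivatives have Gaussian decay in $x$, uniformly in $\theta$. Hence $\cG=\bigcup_{A>0}E_\circ(A)$ is the class of admissible functions, and it contains every $E(\ba)$.
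\item[(ii)] Let $f\in\cG\setminus\{0\}$ and $b_k:=a(f_{\theta_k})$. Then $\Delta(f_{\theta_j})\subset P_j(\bb)$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be admissible. Applying~\eqref{eq:gauss} under the integral in~\eqref{eq:rep}, we obtain a representation of $f_\theta$ of the same form, with the supports moved by $r_\theta$. This proves the second assertion of (i). If $f_\theta$ and $f_{\theta'}$ have Gaussian decay and $\theta-\theta'\notin\pi\mathbb Z$, then~\eqref{eq:kernel} shows that $f_\theta$ is admissible, and hence so is $f$.

Shrinking the neighborhood in~\eqref{eq:rep} gives $\Delta(f_\theta)\subset\conv r_\theta\Delta(f)$. Now $\Delta(f_{\theta_k})$ lies in $\{\Im\tau\geq b_k\}$. The image of this half-plane under $r_{-\theta_{jk}}$ is the convex set $\{\tau\in\mathbb H:\Im r_{\theta_{jk}}\tau\geq b_k\}$, which therefore contains $\Delta(f_{\theta_j})$. Intersecting over $k$ proves (ii).
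\end{proof}

\subsection{Edges from zeros}
\begin{lemma}\label{lem:edge}
Let $f\in\cG\setminus\{0\}$ and let $\Lambda$ be $2$-separated. Suppose that $f(\lambda)=O(e^{-\pi b\lambda^2})$ on $\Lambda$ for some $b>a(f)$. Then the segment $\Delta(f)\cap\{\Im\tau=a(f)\}$ has length at least $2D_2^-(\Lambda)$.
\end{lemma}
\begin{proof}
Let $\tau_0$ be the midpoint of the segment, and suppose that its length is less than $2\ell$, where $\ell<D_2^-(\Lambda)$. Choose the sign so that $F(t):=f(\pm\sqrt t)e^{-i\pi\tau_0t}$ has $h_F(0)=0$. By~\eqref{eq:support},
\[
h_F(\phi)\le\pi\max_{\tau\in\Delta(f)}\big(-\Im(\tau-\tau_0)\cos\phi-\Re(\tau-\tau_0)\sin\phi\big).
\]
On $\Delta(f)$ we have $\Im(\tau-\tau_0)\geq0$, and by compactness this quantity has a positive lower bound where $|\Re(\tau-\tau_0)|\geq\ell$. Thus $h_F(\phi)\le\pi\ell|\sin\phi|$ for small $|\phi|$.

For large $L$ there is an integer $m>\ell L$ such that every interval $[nL,(n+1)L)$, $n\geq1$, contains $m$ points $\lambda^2$ with $\lambda\in\Lambda$ of the chosen sign. Selecting exactly $m$ of them in each interval gives a sequence to which Theorem~\ref{thm:bernstein} applies. It yields $h_F(0)\le-\pi(b-a(f))<0$, a contradiction.
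\end{proof}

\subsection{Proof of Theorem~\ref{thm:hardy}}
For (i), take $b_j:=a(f_{\theta_j})\geq a_j$. By Lemma~\ref{lem:diagram}, the bottom edge of $\Delta(f_{\theta_j})$ lies in $\Sigma_j(\bb)+ib_j$. By Lemma~\ref{lem:edge}, it has length at least $2D_2^-(\Lambda_j)$.

For (ii), first enlarge $\Lambda_1$ by an infinite set $Y$ of new points, so sparse that $\Lambda_1$ remains $2$-separated with the same upper density. For each $j$, choose a closed interval $J_j$ in the interior of $\Sigma_j(\bb)$ with $|J_j|>2D_2^+(\Lambda_j)$. The inequalities with $k\neq j$ that define $P_j(\bb)$ are strict on $J_j+ib_j$, because an open chord of a disc lies in its interior. So there is an $\varepsilon>0$ such that
\begin{equation}\label{eq:room}
\Im r_{\theta_{jk}}\tau\geq b_k+\varepsilon\qquad\text{for }\tau\in Q_j:=J_j+i[b_j,b_j+\varepsilon]\text{ and }k\neq j.
\end{equation}

Let $\lambda\in\Lambda_j$. We count $0$ as positive. By Theorem~\ref{thm:kahane} there is a function $S_\lambda(t)=\int_{J_j}\sigma_\lambda(v)e^{i\pi vt}\,dv$, with $\|\sigma_\lambda\|_1\le C$ uniformly in $\lambda$, such that $S_\lambda(\lambda^2)=1$ and $S_\lambda(\mu^2)=0$ for all other $\mu\in\Lambda_j$ of the same sign as $\lambda$. To separate the two half-lines we use
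\[
\chi(x):=\int_{-\infty}^{\sqrt\varepsilon x}e^{-\pi v^2}\,dv=\frac12+x\int_0^{\sqrt\varepsilon}e^{-\pi v^2x^2}\,dv.
\]
For $x\geq0$ we have $\frac12\le\chi(x)\le1$ and $0<\chi(-x)\le e^{-\pi\varepsilon x^2}$. With $\pm$ denoting the sign of $\lambda$, put
\[
\Phi_{j,\lambda}(x):=S_\lambda(x^2)\,e^{-\pi b_jx^2}\,\frac{\chi(\pm x)}{\chi(|\lambda|)}.
\]
This function has the form~\eqref{eq:rep}, with measures on $Q_j$ of uniformly bounded variation. By~\eqref{eq:gauss} and~\eqref{eq:room}, uniformly in $\lambda$,
\[
|\Phi_{j,\lambda}(x)|\le Ce^{-\pi b_jx^2},\qquad|(\Phi_{j,\lambda})_{\theta_{jk}}(x)|\le C(1+|x|)e^{-\pi(b_k+\varepsilon)x^2}\quad(k\neq j).
\]

Let $X$ be the set of pairs $(j,\lambda)$ with $\lambda\in\Lambda_j$. For $c\in\ell^1(X)$, the function $f:=\sum c_{j,\lambda}(\Phi_{j,\lambda})_{-\theta_j}$ belongs to $E(\bb)\subset E(\ba)$. Define
\[
(Tc)_{k,\mu}:=e^{\pi b_k\mu^2}f_{\theta_k}(\mu),\qquad(k,\mu)\in X.
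\]
By construction, all entries of $T-I$ in the row $(k,\mu)$ are bounded by $C(1+|\mu|)e^{-\pi\varepsilon\mu^2}$. These bounds are summable over $X$, so $T-I$ is compact on $\ell^1(X)$. The range of $T$ thus has finite codimension, and it contains an infinite-dimensional space of sequences supported on $\{1\}\times Y$. The corresponding functions $f$ vanish on the original sets. \qed

\section{Proof of Theorem~\ref{thm:finite}}
\subsection{Polygons}
Write $e_j:=e_{\theta_j}$ and $e_j^\perp:=e_{\theta_j+\pi/2}$. For a positive vector $p=(p_j)$, let $K(p):=\{z:|z\cdot e_j|\le p_j\text{ for all }j\}$. Its side with outer normal $e_j$ is $\{p_j(e_j+te_j^\perp):t\in I_j(p)\}$, where
\[
I_j(p):=\{t\in\R:p_j|\cos\theta_{jk}+t\sin\theta_{jk}|\le p_k\text{ for all }k\}.
\]
Hence $|K(p)|=\sum_jp_j^2|I_j(p)|$. With $p_0:=p_N$ and $p_{N+1}:=p_1$, put
\[
\ell_j(p):=\frac{p_{j+1}-p_j\cos\delta_j}{\sin\delta_j}+\frac{p_{j-1}-p_j\cos\delta_{j-1}}{\sin\delta_{j-1}}.
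\]
This is the signed length cut out on the line $z\cdot e_j=p_j$ by the two neighboring lines. It equals the side length $p_j|I_j(p)|$ if all the lines touch $K(p)$. That is the case whenever all $\ell_j(p)$ are positive, since the segments then form a closed polygon which always turns the same way and makes one full turn.

\begin{lemma}\label{lem:polygon}\leavevmode
\begin{enumerate}
\item[(i)] The largest eigenvalue of the linear map $p\mapsto(\ell_j(p)/2D_j)_j$ is $1/\kappa$. It has a positive eigenvector $p$, and $|I_j(p)|=2D_j/\kappa$ for all $j$.
\item[(ii)] If $p_j=a_j^{-1/2}$, then $\Sigma_j(\ba)$ is a compact subset of the interior of $I_j(p)$. As $\varepsilon\downarrow0$, the intervals $\Sigma_j(\varepsilon\ba)$ increase to that interior.
\end{enumerate}
\end{lemma}
\begin{proof}
The matrix of $\ell$ is symmetric and irreducible, with non-negative off-diagonal entries. By the Perron--Frobenius theorem, the maximum $\mu$ of $\sum q_j\ell_j(q)/\sum2D_jq_j^2$ over $q\ne0$ is the largest eigenvalue of the map, and it is attained at a positive eigenvector $p$. Since $\ell_j(\one)=2\mathfrak t_j>0$, we have $\mu>0$. So $\ell_j(p)=2\mu D_jp_j>0$, which gives $|I_j(p)|=2\mu D_j$ and $|K(p)|=2\mu\sum D_jp_j^2$. For any symmetric convex body $K$, put $q_j:=p_K(\theta_j)$. Then
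\[
|K|\le|K(q)|=\sum q_j\ell_j(q)\le2\mu\sum D_jq_j^2.
\]
Thus $\kappa=1/\mu$. Part (ii) follows because $\Sigma_j(\varepsilon\ba)$ is defined by
\[
p_j^2(\cos\theta_{jk}+t\sin\theta_{jk})^2+\varepsilon^2p_j^{-2}\sin^2\theta_{jk}\le p_k^2,\qquad k\neq j.\qedhere
\]
\end{proof}
In particular $\kappa(\mathfrak t_1,\dots,\mathfrak t_N)=1$, with eigenvector $\one$, and $|I_j(\one)|=2\mathfrak t_j$. The examples after Theorem~\ref{thm:finite} also follow from this lemma.

\subsection{From samples to Gaussian decay}
We need the sampling theorem of Duffin--Schaeffer and Beurling with a uniform constant, and we recall Beurling's argument for it.

\begin{lemma}\label{lem:sampling}
Let $d,L>0$ and $0<\sigma<\sigma'$. There is a constant $C$ with the following property. Suppose that the points of $\Gamma\subset\R$ are at least $d$ apart and that every interval of length $L$ contains at least $\sigma'L$ of them. Then $\|F\|_2^2\le C\sum_{\gamma\in\Gamma}|F(\gamma)|^2$ for all $F\in L^2$ with spectrum in an interval of length $\sigma$.
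\end{lemma}
\begin{proof}
Fix $\sigma''\in(\sigma,\sigma')$. We claim that $\sup_\R|G|\le C\sup_\Gamma|G|$, uniformly in $\Gamma$, for bounded $G$ with spectrum in $[-\sigma''/2,\sigma''/2]$. Otherwise, translating and passing to a limit, we obtain an entire function $G\not\equiv0$ with $|G(z)|\le e^{\pi\sigma''|\Im z|}$ whose real zeros have lower density at least $\sigma'$. This contradicts Jensen's formula.

We may assume that the spectrum of $F$ is centered at $0$. Take $\omega\in\cS$ with $\omega(0)=1$ and small spectrum. The claim, applied to $F\,\omega(\cdot-t)$, gives $|F(t)|^2\le C^2\sum_\gamma|F(\gamma)\omega(\gamma-t)|^2$. Now integrate in $t$.
\end{proof}

Let $Vf(x,\xi):=\int f(u)e^{-\pi(u-x)^2}e^{-2\pi iu\xi}\,du$. We use the following standard facts~\cite{Folland}. First,
\begin{equation}\label{eq:cov}
|Vf_{\theta_j}(x,\xi)|=|Vf(xe_j+\xi e_j^\perp)|.
\end{equation}
Second, the two marginals of $|Vf|^2$ are the convolutions of $|f|^2$ and $|\hat f|^2$ with $e^{-2\pi x^2}$. Hence $\|f\|_{\cH^s}^2\asymp\int(1+|z|)^{2s}|Vf(z)|^2\,dz$, and $\|f_\theta\|_\infty\le C\|f\|_{\cH^1}$.

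\begin{lemma}\label{lem:line}
Let $\Lambda$ be $2$-separated and let $J$ be a compact interval with $0<|J|<2D_2^-(\Lambda)$. There are $C,c>0$ such that, for $f\in\cH^1$ and $|x|\geq1$,
\begin{multline*}
x^2\int_{xJ}|Vf(x,\xi)|^2\,d\xi\le C\int_{\R\setminus xJ}(x^2+\xi^2)|Vf(x,\xi)|^2\,d\xi\\
+C|x|\sum_{\lambda\in\Lambda}|f(\lambda)|^2e^{-2\pi(\lambda-x)^2}+Ce^{-cx^2}\|f\|_\infty^2.
\end{multline*}
\end{lemma}
\begin{proof}
Fix $\eta\in(0,\frac12)$ with $|J|<2(1-\eta)D_2^-(\Lambda)$. Let $Q_x$ be the $C^1$ function which equals $u|u|$ for $|u-x|\le\eta|x|$ and is affine on the two remaining half-lines. Then
\[
2(1-\eta)|x|\le Q_x'\le2(1+\eta)|x|.
\]
The set $\Lambda_x:=Q_x^{-1}(\Gamma(\Lambda))$ coincides with $\Lambda$ for $|u-x|\le\eta|x|$. Its dilate $|x|\Lambda_x$ satisfies the hypotheses of Lemma~\ref{lem:sampling}, with $\sigma=|J|$ and with $d,L,\sigma'$ independent of $x$.

Let $g(u):=f(u)e^{-\pi(u-x)^2}$, so that $\hat g=Vf(x,\cdot)$. Write $g=g_1+g_2$, where $\hat g_1$ is the restriction of $\hat g$ to $xJ$. Lemma~\ref{lem:sampling} gives
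\[
|x|\,\|g_1\|_2^2\le C\sum_{\Lambda_x}|g_1|^2\le2C\sum_{\Lambda_x}|g|^2+2C\sum_{\Lambda_x}|g_2|^2.
\]
The points of $\Lambda_x$ are at least $d/|x|$ apart. By the Sobolev inequality on disjoint intervals of that length, the last sum is at most $C(|x|\|g_2\|_2^2+|x|^{-1}\|g_2'\|_2^2)$. In the sum of $|g|^2$, the points with $|u-x|>\eta|x|$ contribute at most $Ce^{-cx^2}\|f\|_\infty^2$, and the others belong to $\Lambda$. Multiply by $|x|$ and use Plancherel's theorem.
\end{proof}

\begin{lemma}\label{lem:transfer}
Assume the hypotheses of Theorem~\ref{thm:finite}(i). For all sufficiently large $s$ and all $f\in\cH^s$, the following hold.
\begin{enumerate}
\item[(i)] Inequality~\eqref{eq:stable} holds if $C_s\|f\|_{\cH^1}^2$ is added to its right-hand side.
\item[(ii)] If $f_{\theta_j}(\lambda)=O(e^{-c\lambda^2})$ on $\Lambda_j$ for all $j$ and some $c>0$, then $f\in\cG$.
\end{enumerate}
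\end{lemma}
\begin{proof}
Take $p$ from Lemma~\ref{lem:polygon}(i), so that $|I_j(p)|<2D_j$. Let $\|z\|:=\max_j|z\cdot e_j|/p_j$ be the norm with unit ball $K(p)$. Choose compact intervals $J_j$ with $|J_j|<2D_j$ which contain $I_j(p)$ in their interiors. The convex function $t\mapsto\|e_j+te_j^\perp\|$ attains its minimum $1/p_j$ exactly on $I_j(p)$. So there is a $q>1$ such that
\begin{equation}\label{eq:gain}
\|xe_j+\xi e_j^\perp\|\geq q|x|/p_j\qquad\text{whenever }\xi\notin xJ_j.
\end{equation}

Put $m(R):=\int_{\|z\|>R}|z|^2|Vf(z)|^2\,dz$, and let $R\geq R_0:=\max_j1/p_j$. The shell $R<\|z\|\le qR$ is covered by the $N$ sets
\[
\{xe_j+\xi e_j^\perp:x\in X_j(R),\ \xi\in xJ_j\},\qquad X_j(R):=\{x:p_jR<|x|\le qp_jR\},
\]
and $|z|\le C|x|$ on each of them. Apply Lemma~\ref{lem:line} to $f_{\theta_j}$, use~\eqref{eq:cov}, and integrate over $x\in X_j(R)$. By~\eqref{eq:gain}, the points with $x\in X_j(R)$ and $\xi\notin xJ_j$ satisfy $\|z\|>qR$. We obtain
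\begin{equation}\label{eq:recursion}
m(R)\le C_0\,m(qR)+C_0\,e(R),
\end{equation}
where $C_0$ is independent of $f$ and $R$, and
\[
e(R):=\sum_j\int_{X_j(R)}\Big(|x|\sum_{\lambda\in\Lambda_j}|f_{\theta_j}(\lambda)|^2e^{-2\pi(\lambda-x)^2}+e^{-cx^2}\|f\|_{\cH^1}^2\Big)\,dx.
\]

Let $s>1$ satisfy $q^{2s-2}\geq2C_0$. Multiply~\eqref{eq:recursion} by $R^{2s-3}$ and integrate over $R\geq R_0$. The integral $\int_{R_0}^\infty R^{2s-3}m(R)\,dR$ is finite, and after adding $\|f\|_{\cH^1}^2$ it is comparable to $\|f\|_{\cH^s}^2$. The term with $m(qR)$ contributes at most half of this integral and can be absorbed. Since $\int|x|^{2s-1}e^{-2\pi(\lambda-x)^2}\,dx\le C_s(1+|\lambda|)^{2s-1}$, part (i) follows.

Under the hypothesis of (ii) we have $e(R)=O(e^{-c'R^2})$ for some $c'>0$. Also $m(R)=O(R^{2-2s})$, so $C_0^km(q^kR)\to0$. Iterating~\eqref{eq:recursion} gives
\[
m(R)\le\sum_{k\geq0}C_0^{k+1}e(q^kR)=O(e^{-c'R^2}).
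\]
Passing to the marginals, we see that $\int_{|x|>R}(|f|^2+|\hat f|^2)$ has Gaussian decay in $R$. Finally, $|f(x)|^2\le2\|f'\|_2\|f\|_{L^2(|u|>|x|)}$, and the same holds for $\hat f$. Hence $f\in\cG$.
\end{proof}

\subsection{Completion of the proof}
Suppose that $D_2^-(\Lambda_j)\geq D_j$ for all $j$ and that a non-zero $f\in\cG$ vanishes on $(\Lambda_j)$. Take $\bb$ from Theorem~\ref{thm:hardy}(i) and put $p_j:=b_j^{-1/2}$. By Lemma~\ref{lem:polygon}(ii), $|I_j(p)|>|\Sigma_j(\bb)|\geq2D_j$. Hence
\[
|K(p)|=\sum p_j^2|I_j(p)|>2\sum D_jp_j^2\geq\kappa|K(p)|,
\]
so $\kappa<1$. This proves (iii). Together with Lemma~\ref{lem:transfer}(ii), it also proves uniqueness in $\cH^s$ when $\kappa>1$ and $s$ is large.

If~\eqref{eq:stable} failed, there would be unit vectors in $\cH^s$ for which the right-hand side tends to $0$. A subsequence converges in $\cH^1$ to some $f\in\cH^s$ that vanishes on $(\Lambda_j)$. By Lemma~\ref{lem:transfer}(i), $f\neq0$. This contradicts uniqueness and proves (i).

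If $\kappa<1$, Lemma~\ref{lem:polygon} provides $p$ with $|I_j(p)|>2D_j$, and then $\ba$ with $\mathfrak d_j(\ba)>D_j$ for all $j$. Part (ii) now follows from Theorem~\ref{thm:hardy}(ii). \qed

\section{Proof of Theorem~\ref{thm:scattered}}
\subsection{Uniqueness}
Suppose that a non-zero $f\in E_\circ(A)$ vanishes on $Z$, and put $u(\theta,x):=f_\theta(x)$. Then $i\partial_\theta u=\cN u$. The function $M(x):=\max_\theta|u(\theta,x)|$ is even. Let
\[
\alpha:=-\limsup_{x\to\infty}\frac{\log M(x)}{\pi x^2}.
\]
We have $\alpha\geq A$, and $\alpha\le1$ by Hardy's theorem~\cite{Hardy}. It suffices to show that $D^-(Z)\le1-\alpha^2$.

\emph{Step 1: rescaling at a maximum.} Fix $0<\varepsilon<\alpha$. Choose $R_n\to\infty$ along which the upper limit is attained, and put $\phi_n(x):=\pi\alpha x^2-\pi\varepsilon(x-R_n)^2$. For every $\eta>0$,
\[
\log M(x)+\phi_n(x)\le C_\eta+\pi\eta x^2-\pi\varepsilon(x-R_n)^2\qquad(x\in\R),
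\]
while the left-hand side is $o(R_n^2)$ at $x=R_n$. Hence $|u|e^{\phi_n}$ attains its global maximum at a point $(\vartheta_n,x_n)$ with $x_n/R_n\to1$. Put
\[
\beta_n:=\frac{\phi_n'(x_n)}{2\pi x_n}\to\alpha,\qquad\omega_n:=\pi(1-\beta_n^2)x_n^2-\frac12,
\]
and define
\[
v_n(s,y):=\frac{u(\vartheta_n+s/x_n,\,x_n+y)}{u(\vartheta_n,x_n)}\exp\Big(2\pi\beta_nx_ny+\frac{i\omega_ns}{x_n}\Big).
\]
Since $\phi_n(x_n+y)=\phi_n(x_n)+2\pi\beta_nx_ny+\pi(\alpha-\varepsilon)y^2$, maximality gives
\begin{equation}\label{eq:vbound}
v_n(0,0)=1,\qquad|v_n(s,y)|\le e^{-\pi(\alpha-\varepsilon)y^2}\quad\text{on }\R^2.
\end{equation}
Substituting into $i\partial_\theta u=\cN u$ and dividing by $x_n$, we find
\begin{equation}\label{eq:veq}
L_nv_n=\Big(2\pi y+\frac{\pi y^2}{x_n}\Big)v_n,\qquad L_n:=i\partial_s-\beta_n\partial_y+\frac1{4\pi x_n}\partial_y^2.
\end{equation}

\emph{Step 2: compactness.} We claim that, for all $k,m\geq0$ and every bounded interval $J$, the functions $y^k\partial_y^mv_n$ are bounded in $L^2(J\times\R)$. For $m=0$ this follows from~\eqref{eq:vbound}. Only the term $-\beta_n\partial_y$ contributes to the imaginary part of the symbol of $L_n$. So Plancherel's theorem gives
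\[
\beta_n\|\partial_yw\|_2\le\|L_nw\|_2\qquad\text{for }w\in\cS(\R^2).
\]
Assume the claim for derivatives of order at most $m$. Take $w:=\chi(s)y^k\partial_y^mv_n$ with $\chi\in C_c^\infty(\R)$; this is a Schwartz function by Lemma~\ref{lem:diagram}(i). By~\eqref{eq:veq}, $L_nw$ is the sum of $\frac k{2\pi x_n}\chi y^{k-1}\partial_y^{m+1}v_n$ and of terms covered by the assumption. Induction on $k$, starting from $k=0$, proves the claim for order $m+1$.

Equation~\eqref{eq:veq} then controls the derivatives in $s$ as well. By the Sobolev embedding, a subsequence of $(v_n)$ converges locally uniformly, with all derivatives, to a function $v$. It satisfies~\eqref{eq:vbound} and
\[
i\partial_sv-\alpha\partial_yv=2\pi yv.
\]

\emph{Step 3: counting zeros.} The function $G:=e^{\pi y^2/\alpha}v$ satisfies $i\partial_sG=\alpha\partial_yG$. It is therefore an entire function of $\zeta:=y-i\alpha s$, with
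\[
G(0)=1,\qquad\log|G(\zeta)|\le\pi\Big(\frac1\alpha-\alpha+\varepsilon\Big)(\Re\zeta)^2.
\]
Now $v_n(s,y)=0$ whenever $x_n+y>0$ and $(x_n+y)e^{is/x_n}-x_n$ belongs to $Z_n:=e^{-i\vartheta_n}Z-x_n$. The maps $(s,y)\mapsto(x_n+y)e^{is/x_n}-x_n$ converge locally in $C^1$ to $y+is$. The sets $Z_n$ are congruent to $Z$, so a subsequence converges locally to a separated set $Z_\infty$ with $D^-(Z_\infty)\geq D^-(Z)$. It follows that $v(s,y)=0$ for $y+is\in Z_\infty$.

In the $\zeta$-plane these zeros have lower density at least $D^-(Z)/\alpha$. Jensen's formula on the circle of radius $r\to\infty$ gives
\[
\Big(\frac{D^-(Z)}\alpha-o(1)\Big)\frac{\pi r^2}2\le\Big(\frac1\alpha-\alpha+\varepsilon\Big)\frac{\pi r^2}2.
\]
Letting $\varepsilon\to0$, we get $D^-(Z)\le1-\alpha^2$. This proves (i).

\subsection{Non-uniqueness}
Let $W(\zeta)$ be the symmetric time-frequency shift by $\zeta\in\C\cong\R^2$. We recall that $(W(\zeta)g)_{-\theta}=W(e^{i\theta}\zeta)g_{-\theta}$, see~\cite{Folland}.

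\begin{theoremx}[Seip--Wallst\'en~\cite{SW}]\label{thm:sw}
If $X\subset\C$ is separated and $D^+(X)<1$, then $\{W(\zeta)e^{-\pi y^2}\}_{\zeta\in X}$ is a Riesz sequence in $L^2(\R)$.
\end{theoremx}
The same holds for every window $e^{i\pi\tau y^2}$ with $\tau\in\mathbb H$. Indeed, such a window is a multiple of a metaplectic image of $e^{-\pi y^2}$, and linear maps of determinant one preserve separation and density.

As before, we enlarge $Z$ by a sparse infinite set $Y$ without losing separation or changing $D^+(Z)$. Let $\tanh t=A$, $\sigma:=1/\cosh t=\sqrt{1-A^2}$, and $\varphi(y):=e^{-\pi y^2/A}$. By Mehler's formula, the kernel of $e^{-t\cN}$ is
\[
c_t\exp\Big(-\pi(x^2+y^2)\coth t+\frac{2\pi xy}{\sinh t}\Big)=c_t\,e^{-\pi Ax^2}\varphi(y-\sigma x).
\]
Hence, for $g\in L^2$, $f:=e^{-t\cN}g$, and $z=xe^{i\theta}$ with $x>0$,
\begin{equation}\label{eq:gabor}
f_\theta(x)=c_t\,e^{-\pi Ax^2}\langle g,k_z\rangle,\qquad k_z:=W(\sigma z)\varphi_{-\theta}.
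\end{equation}
In particular $f\in E_\circ(A)$. The samples are thus the coefficients of a Gabor system whose window turns with $\arg z$, and $D^+(\sigma Z)=D^+(Z)/(1-A^2)<1$.

There is a Schwartz seminorm $\nu$ such that
\begin{equation}\label{eq:gram}
|\langle W(\sigma z)g_1,W(\sigma w)g_2\rangle|\le\nu(g_1)\nu(g_2)(1+|z-w|)^{-5}
\end{equation}
for all $g_1,g_2\in\cS$. By Schur's test, any family of windows $(g_z)_{z\in Z}$ satisfies
\[
\Big\|\sum_{z\in Z}c_zW(\sigma z)g_z\Big\|_2\le C\sup_z\nu(g_z)\,\|c\|_2.
\]
For each fixed $\theta_0$, the system $\{W(\sigma z)\varphi_{-\theta_0}\}_{z\in Z}$ is a Riesz sequence by Theorem~\ref{thm:sw}. The map $\theta\mapsto\varphi_{-\theta}$ is continuous into $\cS$. Applying the last estimate to the differences of the windows, we see that the $k_z$ with $\arg z$ in a small open arc around $\theta_0$ also form a Riesz sequence.

Cover the circle by finitely many such arcs, and let $c_0>0$ be the least of their lower Riesz bounds. Choose smooth real functions $\chi_m$ of $\arg z$, supported in these arcs, with $\sum_m\chi_m^2=1$. Let $c\in\ell^2(Z)$ be supported in $|z|>R$. Then
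\[
\Big\|\sum_zc_zk_z\Big\|_2^2=\sum_m\Big\|\sum_z\chi_m(z)c_zk_z\Big\|_2^2+\frac12\sum_{z,w}c_z\overline{c_w}\langle k_z,k_w\rangle\sum_m(\chi_m(z)-\chi_m(w))^2.
\]
The first sum on the right is at least $c_0\|c\|_2^2$. For $|z|,|w|>R$ we have $|\chi_m(z)-\chi_m(w)|\le C|z-w|/R$. So by~\eqref{eq:gram} and Schur's test, the second sum is $O(R^{-2}\|c\|_2^2)$.

For large $R$, the system $\{k_z:z\in Z,\ |z|>R\}$ is therefore a Riesz sequence. Consequently the range of $g\mapsto(\langle g,k_z\rangle)_{z\in Z}$ has finite codimension in $\ell^2(Z)$, and it contains an infinite-dimensional space of sequences supported on $Y$. By~\eqref{eq:gabor}, this proves (ii). The statement about $\cG$ follows from Lemma~\ref{lem:diagram}(i) by letting $A\to0$. \qed

\section{Proofs of the Pauli results}
\subsection{From discrete to global moduli}
\begin{proof}[Proof of Theorem~\ref{thm:pauli}]
Recall that $\kappa(\mathfrak t_1,\dots,\mathfrak t_N)=1$. Since $\kappa$ is monotone and homogeneous of degree one, the densities in (i) give $\kappa>1$. The samples of $f$ are $O(e^{-\pi A\lambda^2})$, so $f\in\cG$ by Lemma~\ref{lem:transfer}.

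Suppose that $f\neq0$. Put $b_k:=a(f_{\theta_k})$ and $p_k:=b_k^{-1/2}$, and let $b_j$ be the smallest entry of $\bb$. Then $I_j(p)\subset I_j(\one)$. If $b_j<A$, Lemmas~\ref{lem:diagram}, \ref{lem:edge} and~\ref{lem:polygon} give
\[
2D_2^-(\Lambda_j)\le|\Sigma_j(\bb)|\le|I_j(p)|\le2\mathfrak t_j,
\]
contrary to the hypothesis. Hence $\bb\geq A\one$. By Lemma~\ref{lem:diagram}, the diagrams of $f_{\theta_j}$ and $g_{\theta_j}$ lie in $P:=P_j(A\one)$, for every $j$. This is trivially true for a zero function as well.

Fix $j$ and write $F^*(z):=\overline{F(\bar z)}$. Following~\cite{RS}, consider
\[
H:=f_{\theta_j}f_{\theta_j}^*-g_{\theta_j}g_{\theta_j}^*.
\]
This function is admissible and vanishes on $\Lambda_j$. By~\eqref{eq:support}, $\Delta(H)$ lies in the convex set $\{\tau-\overline{\tau'}:\tau,\tau'\in P\}$, on which the real part is at most $\mathfrak w_j(A)$ in absolute value. If $H\neq0$, Lemma~\ref{lem:edge} gives $D_2^-(\Lambda_j)\le\mathfrak w_j(A)$, a contradiction. So $H=0$, which proves (i).

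If $D_2^+(\Lambda_j)<\mathfrak t_j$ for all $j$, Theorem~\ref{thm:finite}(ii) gives a non-zero $\Phi\in\cG$ that vanishes on $(\Lambda_j)$. Then $f:=g+c\Phi$ has the same samples as $g$, and $\|f\|_2\neq\|g\|_2$ for large $c$. For the second assertion of (ii), choose $\tau,\tau'\in P_j(A\one)$ with $\Re(\tau-\tau')=\mathfrak w_j(A)$. This number is positive, because $i$ is an interior point of $P_j(A\one)$. Define $f$ and $g$ by
\[
f_{\theta_j}(x):=e^{i\pi\tau x^2}+e^{i\pi\tau'x^2},\qquad g_{\theta_j}(x):=e^{i\pi\tau x^2}-e^{i\pi\tau'x^2}.
\]
By~\eqref{eq:gauss}, both functions lie in $E(A\one)$. Moreover,
\[
|f_{\theta_j}(x)|^2-|g_{\theta_j}(x)|^2=4e^{-\pi\Im(\tau+\tau')x^2}\cos(\pi\mathfrak w_j(A)x^2),
\]
and the zeros of this function have density $\mathfrak w_j(A)$.
\end{proof}

\subsection{Recovery of the state}
\begin{proof}[Proof of Corollary~\ref{cor:state}]
The negative statement is contained in Theorem~\ref{thm:pauli}(ii), and the case $g=0$ in Theorem~\ref{thm:finite}(i). So let $g\neq0$, and let $f\in\cS$ have the same phaseless samples as $g$.

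We first show that $P_j(\one)=\{i\}$. The function $1/\Im r_\theta\tau$ is a positive quadratic form in $e_\theta$ of determinant one. For $\tau\neq i$ it therefore equals $\cosh\varrho+\sinh\varrho\cos(2\theta-\phi)$ for some $\varrho>0$ and some $\phi$. This exceeds $1$ on a closed interval of length $\frac\pi2$. Since all gaps are at most $\frac\pi2$, that interval contains some $\theta_{jk}$ modulo $\pi$. Hence $\tau\notin P_j(\one)$.

By compactness, $\mathfrak w_j(A)\to0$ as $A\to1$. Also $g\in E(A\one)$ for every $A<1$. Theorem~\ref{thm:pauli}(i) and its proof now show that $f,g$ is a Pauli pair and that $\Delta(f_{\theta_j})=\{i\}$ for all $j$.

Since $f_{\theta_1}f_{\theta_1}^*=g_{\theta_1}g_{\theta_1}^*$ has finitely many zeros, Hadamard's theorem gives $f_{\theta_1}(z)=\Pi(z)e^{i\pi\tau z^2+bz}$ with $\Pi$ a polynomial. The diagram of this function is $\{\tau\}$, so $\tau=i$. Thus $f=W(\zeta)\tilde f$, where $\tilde f$ is a finite Hermite expansion and $\zeta\in\R^2$. Then $|f_{\theta_j}(x)|$ is the modulus of a polynomial times $e^{-\pi(x-\zeta\cdot e_j)^2}$. Comparing with $|g_{\theta_j}|$, we get $\zeta\cdot e_j=0$ for all $j$, so $\zeta=0$.

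The last step is due to Jaming~\cite{Jaming}, and we repeat the short argument. Write $f=\sum c_n\psi_n$ and $g=\sum c_n'\psi_n$. The two expansions have the same degree $m$, and after multiplying $f$ by a unimodular constant we have $c_m=c_m'$. Suppose that $f\neq g$, and let $n<m$ be the largest index with $c_n\neq c_n'$. The coefficient of $x^{m+n}$ in the polynomial $(|f_\theta|^2-|g_\theta|^2)e^{2\pi x^2}$ is a non-zero multiple of
\[
\Re\big((c_n-c_n')\overline{c_m}\,e^{i(m-n)\theta}\big).
\]
This cannot vanish at two angles whose difference is an irrational multiple of $\pi$. Hence $f=g$.
\end{proof}

\end{document}
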